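# Denjoy–Wolff points on the bidisk by rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jury and Tsikalas characterized Denjoy–Wolff points of holomorphic functions on the bidisk and used them to refine Hervé's theorem on iteration. Their proofs rest on the boundary theory of Hilbert space models. We prove all five of their principal theorems from classical one-variable facts, Montel's theorem and one application of the Cauchy–Schwarz inequality. The two iteration theorems reduce to a one-step inequality, which also gives rates of convergence.

## 1. Statements

### Definitions

We follow [JT]. Let $\phi:\mathbb D^2\to\mathbb D$ be holomorphic and different from the projection $\lambda\mapsto\lambda_1$. Put
$$\|\lambda\|=\max_j|\lambda_j|,\qquad Q(\lambda)=\frac{1-|\phi(\lambda)|}{1-\|\lambda\|}.$$
Approach to $\tau\in\partial\mathbb D^2$ is *nontangential* if $\|\tau-\lambda\|/(1-\|\lambda\|)$ stays bounded.

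The point $\tau$ is a *B-point* if $\liminf_{\lambda\to\tau}Q(\lambda)<\infty$. Then $\phi(\tau)$ denotes the nontangential limit. It is a *C-point* if, nontangentially,
$$\phi(\lambda)=\omega+\eta\cdot(\lambda-\tau)+o(\|\lambda-\tau\|)$$
for some $\omega\in\mathbb T$ and $\eta\in\mathbb C^2$.

We call $\tau\in\mathbb T\times\overline{\mathbb D}$ *admissible* if it is a B-point and $\phi(\tau)=\tau_1$. At such a point put
$$K_\tau(M)=\lim_{t\to0+}\frac{\tau_1-\phi\big((1-t)\tau_1,(1-Mt)\tau_2\big)}{t\,\tau_1}\qquad(M>0).$$
We prove below that this normalized directional derivative exists.

A *model* of $\phi$ is a holomorphic map $u=(u_1,u_2)$ from $\mathbb D^2$ into an orthogonal sum of two separable Hilbert spaces such that
$$1-\phi(\lambda)\overline{\phi(\mu)}=\sum_{j=1}^2(1-\lambda_j\overline{\mu_j})\langle u_j(\lambda),u_j(\mu)\rangle.\tag{1}$$
Models exist by a theorem of Agler (see [AMY, §3]); fix one. Let $Y_\tau$ be the set of weak limits of $u$ along sequences that tend to $\tau$ with $Q$ bounded. An admissible point $\tau$ is:

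- a *left Type I DW point* if some $v\in Y_\tau$ has $\|v_1\|\le1$ and $v_2=0$;
- a *left Type II DW point* if $\tau\in\mathbb T^2$, it is not a left Type I DW point, and some $v\in Y_\tau$ has $\|v_1\|<1$. It has *constant* $k>0$ if such a $v$ satisfies $\|v_1\|^2+k\|v_2\|^2\le1$.

The function $\phi$ is *left Type I with point* $\tau_1\in\mathbb T$ if every slice $\phi_\mu=\phi(\cdot,\mu)$ has Denjoy–Wolff point $\tau_1$. It is *left Type II* if every slice has a unique fixed point $\xi(\mu)\in\mathbb D$ and $\xi$ is holomorphic.

The "right" notions, and the mirror images of all the theorems, are obtained by interchanging the variables. We often omit "left". Finally, put
$$R_\omega(\zeta)=\frac{|\omega-\zeta|^2}{1-|\zeta|^2}\ \ge\ \tfrac12|\omega-\zeta|\qquad(\omega\in\mathbb T,\ \zeta\in\mathbb D).$$

### The theorems

**Theorem 1** ([JT, Theorems 2.12 and 2.13], with rates added). *Let $F=(\phi,\psi)$ be a holomorphic self-map of $\mathbb D^2$, with iterates $F^n=(\phi_n,\psi_n)$, and let $\tau\in\mathbb T^2$. Suppose that $\phi$ is left Type I with point $\tau_1$ and that $\tau$ is not a C-point of $\phi$.*

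*(a) If $\psi$ is right Type I with point $\tau_2$, then every cluster point of $(F^n)$ has the form $(\tau_1,h)$, where $h$ is a holomorphic map $\mathbb D^2\to\mathbb D$ or the constant $\tau_2$. Moreover, $R_{\tau_1}(\phi_n)=O(1/n)$ locally uniformly.*

*(b) If $\tau$ is a right Type II DW point of $\psi$, then $F^n\to\tau$ locally uniformly. Moreover, for some $q>1$, $R_{\tau_1}(\phi_n)+R_{\tau_2}(\psi_n)=O(q^{-n})$ locally uniformly.*

**Theorem 2** ([JT, Theorem 2.9]). *For $\tau_1\in\mathbb T$ the following are equivalent.*

- *(i) Some point of $\{\tau_1\}\times\overline{\mathbb D}$ is a Type I DW point.*
- *(ii) Every point of $\{\tau_1\}\times\overline{\mathbb D}$ is a Type I DW point.*
- *(iii) $\phi$ is Type I with point $\tau_1$.*
- *(iv) Some $\tau\in\{\tau_1\}\times\overline{\mathbb D}$ is admissible with $K_\tau\le1$ everywhere.*
- *(v) Every $\tau\in\{\tau_1\}\times\overline{\mathbb D}$ is admissible with $K_\tau\le1$ everywhere.*

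*In this case $\lim_{M\to\infty}K_\tau(M)$ equals the angular derivative $\phi_\mu'(\tau_1)$, for all such $\tau$ and all $\mu\in\mathbb D$.*

**Theorem 3** ([JT, Theorem 2.10]). *For $\tau\in\mathbb T^2$ and $k>0$ the following are equivalent.*

- *(i) $\tau$ is a Type II DW point with constant $k$.*
- *(ii) $\phi$ is Type II, $\alpha:=\liminf_{\mu\to\tau_2}\frac{1-|\xi(\mu)|}{1-|\mu|}\le 1/k$, and $\xi$ has nontangential limit $\tau_1$ at $\tau_2$.*
- *(iii) $\tau$ is admissible, $K_\tau$ is nonconstant, and $K_\tau(A)=1$ for some $A\ge k$.*

*In this case $A$ is the only solution of $K_\tau=1$, it equals $1/\alpha$, and it is the largest constant for which (i) holds.*

**Theorem 4** ([JT, Theorem 2.11]). *Let $\tau$ be admissible. It is both a Type I DW point and a C-point if and only if $K_\tau$ is a constant $\le1$. If this fails and $|\tau_2|<1$, it is a DW point of neither type. If $|\tau_2|=1$, then $\tau$ is:*

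- *a Type I DW point but not a C-point if and only if $K_\tau$ is nonconstant and everywhere $<1$;*
- *a Type II DW point if and only if $K_\tau$ is nonconstant and takes the value $1$;*
- *a DW point of neither type if and only if $K_\tau>1$ everywhere.*

In [JT], Theorems 2 and 4 formally allow unimodular constants $\phi$. That case is trivial, since $u$ and all derivatives vanish.

### Previous work and what is new

Hervé [H] described the cluster points of the iterates of a fixed-point-free self-map of $\mathbb D^2$, and Chu [C, Appendix] simplified his proof. Hervé's theorem does not say which coordinate converges in case (a), and it does not give convergence in case (b).

The only earlier proof of Theorems 1–4 that I know is the one in [JT]. It imports from Agler, McCarthy and Young [AMY] the norm convergence of models along rays, the holomorphy of these limits, and the description of C-points by cluster sets. It then proves rigidity and limit theorems for model vectors, a weighted Julia inequality, and Hervé's Type I/II dichotomy. Theorem 1 comes last, by way of Theorems 2 and 3.

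The contribution here is a shorter and more elementary proof, which assumes none of those results.

- Theorem 1 is proved directly, without Theorems 2–4. The idea is to pass to half-planes, **subtract the first coordinate, and rescale**. If the rescaled limit is zero, then $\tau$ is a C-point. Otherwise every step of the iteration makes a definite gain. The resulting rates are not in [JT].
- The same rescaling gives Theorems 2–4. Models occur in the statements, so they cannot be avoided entirely. We use only identity (1), Cauchy–Schwarz and weak compactness.

The ingredients have precedents. Hervé already used half-planes. The function $f^\infty$ below is, on real points, the growth indicator of Vladimirov's theory of tube domains (see [V]). I do not claim the inequality of Lemma 5 as new: it is a form of the weighted Julia inequalities in [F] and [JT, Theorem 3.10]. Restriction to complex geodesics is used in [A] and [F]. Lemma 6 is the argument of [AMY, §4], with the factors in Cauchy–Schwarz grouped differently. Both lemmas are proved in full.

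## 2. Two inequalities

Rotations of the coordinates preserve all the definitions. So we take $\tau_1=1$, and also $\tau_2=1$ whenever $|\tau_2|=1$.

Let $\mathbb H=\{\operatorname{Re}\zeta>0\}$, $\mathbb R_+=(0,\infty)$ and $C(\zeta)=(1+\zeta)/(1-\zeta)$. We write
$$z_j=C(\lambda_j),\qquad x_j=\operatorname{Re}z_j=1/R_1(\lambda_j),\qquad f(z)=C(\phi(\lambda)).$$
Thus $f:\mathbb H^2\to\mathbb H$ and $1-\phi=2/(1+f)$.

We use three textbook facts.

**(F1) Julia–Wolff–Carathéodory.** If $g$ is holomorphic on $\mathbb H$ and $\operatorname{Re}g\ge0$, then $g(t\zeta)/t\to g'(\infty)\zeta$ as $t\to+\infty$, where
$$g'(\infty):=\inf_{\zeta\in\mathbb H}\frac{\operatorname{Re}g(\zeta)}{\operatorname{Re}\zeta}.$$
Suppose $g=C\circ\gamma\circ C^{-1}$ with $\gamma:\mathbb D\to\mathbb D$. Then $g'(\infty)>0$ if and only if $\gamma$ has nontangential limit $1$ at $1$ and $\liminf_{\zeta\to1}\frac{1-|\gamma(\zeta)|}{1-|\zeta|}<\infty$. In that case this lower limit and $\gamma'(1)$ both equal $1/g'(\infty)$.

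**(F2) Schwarz and Denjoy–Wolff.** A holomorphic self-map $g\ne\mathrm{id}$ of $\mathbb H$ either has a unique fixed point, at which $g'\ne1$, or has iterates converging to a point of $i\mathbb R\cup\{\infty\}$. This fixed point or limit is its Denjoy–Wolff point. It is $\infty$ if and only if $g'(\infty)\ge1$.

**(F3) Montel–Vitali.** If holomorphic functions on $\mathbb H^2$ with nonnegative real part converge to finite limits pointwise on $\mathbb R_+^2$, then they converge locally uniformly on $\mathbb H^2$. Indeed, they form a normal family, and $\mathbb R_+^2$ is a set of uniqueness.

**Lemma 5.** *Let $p$ be holomorphic on $\mathbb H^2$ with $\operatorname{Re}p\ge0$. Then*
$$p^\infty(z)=\lim_{t\to+\infty}p(tz)/t$$
*exists locally uniformly. It is positively homogeneous of degree one, nonnegative on $\mathbb R_+^2$, and either identically zero or zero-free. Moreover,*
$$\operatorname{Re}p(z)\ge p^\infty(y)\qquad\text{whenever }0<y_j\le\operatorname{Re}z_j\quad(j=1,2).\tag{2}$$

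*Proof.* For $y\in\mathbb R_+^2$, apply (F1) to $\zeta\mapsto p(\zeta y)$. The limit $p^\infty(y)$ exists and is nonnegative, so (F3) gives locally uniform convergence. Homogeneity is immediate. Since $\operatorname{Re}p^\infty\ge0$, the open mapping theorem gives the statement about zeros.

For (2), the function $g(\zeta)=p(z+(\zeta-1)y)$ is defined on $\mathbb H$. Locally uniform convergence gives $g(t)/t\to p^\infty(y)$. By (F1), $\operatorname{Re}p(z)=\operatorname{Re}g(1)\ge p^\infty(y)$. ∎

On the bidisk, with $\tau=(1,1)$, the convergence in Lemma 5 says that as $t\to0+$,
$$\frac{t}{1-\phi(\tau-t\delta)}=\frac t2\left[1+f\Big(\frac{2}{t\delta_1}-1,\frac{2}{t\delta_2}-1\Big)\right]\longrightarrow f^\infty\Big(\frac1{\delta_1},\frac1{\delta_2}\Big),\tag{3}$$
locally uniformly for $\delta\in\mathbb H^2$.

This covers all nontangential approach. Indeed, suppose $\|\tau-\lambda\|\le N(1-\|\lambda\|)$ and write $\lambda=\tau-t\delta$ with $t=\|\tau-\lambda\|$. Then $\|\delta\|=1$, and $\operatorname{Re}\delta_j\ge1/N$ whenever $\tau_j=1$, so $\delta$ stays in a compact set. In particular,
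$$f^\infty(z)\equiv cz_1\text{ with }c>0\quad\Longrightarrow\quad(1,1)\text{ is a C-point},\tag{4}$$
because then $\phi(\lambda)=1+(\lambda_1-1)/c+o(\|\lambda-\tau\|)$ nontangentially.

**Lemma 6.** *If $\tau$ is admissible, then $Y_\tau\neq\emptyset$, and every $v\in Y_\tau$ satisfies*
$$\frac1{\operatorname{Re}f(z)}\le\frac{\|v_1\|^2}{x_1}+\frac{\|v_2\|^2}{x_2}\qquad(z\in\mathbb H^2).\tag{5}$$
*If $|\tau_2|<1$, then $v_2=0$.*

*Proof.* On the diagonal, (1) reads
$$1-|\phi(\lambda)|^2=\sum_j(1-|\lambda_j|^2)\|u_j(\lambda)\|^2.\tag{6}$$
Hence $\|u\|^2\le2Q$, and weak compactness gives $Y_\tau\ne\emptyset$.

Take a sequence defining $v$, and pass to a subsequence along which $\phi\to\omega\in\mathbb T$. If $|\tau_2|<1$, then (6) forces $v_2=0$. So in either case, letting $\mu$ run through this sequence in (1) gives
$$1-\overline\omega\phi(\lambda)=\sum_j(1-\lambda_j)\langle u_j(\lambda),v_j\rangle.$$
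By Cauchy–Schwarz and (6),
$$|\omega-\phi(\lambda)|^2\le(1-|\phi(\lambda)|^2)\sum_j\frac{\|v_j\|^2}{x_j}.$$
The right side tends to $0$ along the radius to $\tau$. Thus $\omega=\phi(\tau)=1$, and the inequality is (5). ∎

## 3. Proof of Theorem 1

Let $(f,g)$ be $F$ in half-plane coordinates. Since $\phi$ is Type I, (F1) and (F2) show that $p=f-z_1$ has nonnegative real part. Since $\tau$ is not a C-point, (4) shows that $p^\infty=f^\infty-z_1$ is not identically zero. So $\varepsilon:=p^\infty(1,1)>0$, and (2) gives
$$\boxed{\ \operatorname{Re}f(z)\ge x_1+\varepsilon\min(x_1,x_2).\ }\tag{7}$$
Let $x_j^{(n)}$ denote the real parts of the coordinates of the $n$th iterate of $z$.

**(a)** Here $\operatorname{Re}g\ge x_2$, so both real parts are nondecreasing along orbits. By (7),
$$x_1^{(n)}\ge n\varepsilon\min(x_1,x_2),\qquad x_2^{(n)}\ge x_2.$$
The first inequality gives $R_1(\phi_n)=O(1/n)$, and so $\phi_n\to1$, locally uniformly. The second keeps $\psi_n(\lambda)$ in a closed disk internally tangent to $\mathbb T$ at $1$. Any cluster point $h$ of $(\psi_n)$ therefore takes values in $\mathbb D\cup\{1\}$. By the maximum principle, either $h$ maps into $\mathbb D$ or $h\equiv1$.

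**(b)** Lemma 6, with the variables interchanged, gives
$$\frac1{\operatorname{Re}g}\le \frac a{x_1}+\frac b{x_2},\qquad a\ge0,\quad0\le b<1.$$
Choose $L\ge1$ with $a/L+b<1$, and put $m=\min(x_1,Lx_2)$. This inequality and (7) give
$$\operatorname{Re}f\ge(1+\varepsilon/L)\,m,\qquad L\operatorname{Re}g\ge(a/L+b)^{-1}m.$$
So each step multiplies $m$ by at least a fixed $q>1$. Hence $\min(x_1^{(n)},Lx_2^{(n)})\ge q^n\min(x_1,Lx_2)$, which proves (b). ∎

## 4. Proofs of the characterizations

Apply (F1) to each slice $f(\cdot,w)$, and call its derivative at infinity $c(w)$. By (F3),
$$f(tz_1,z_2)/t\to c(z_2)z_1\quad\text{locally uniformly as }t\to+\infty.\tag{8}$$
Thus $c$ is holomorphic and real, hence constant, and $c=\inf_{\mathbb H^2}\operatorname{Re}f/x_1$. Rotating the second variable of $\phi$ does not change $c$.

If $c\ge1$, then $f-z_1\not\equiv0$ has nonnegative real part and so has no zeros. In particular no slice is the identity. Therefore (F2) gives
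$$\phi\text{ is Type I with point }1\iff c\ge1.\tag{9}$$

**Lemma 7.** *Let $\tau\in\{1\}\times\overline{\mathbb D}$. If $c>0$, then $\tau$ is admissible. Whenever $\tau$ is admissible, the following hold.*

*(a) $K_\tau$ exists, is continuous, and is either constant or strictly increasing. It is constant if $|\tau_2|<1$. Its limit at infinity is $1/c\in(0,\infty]$.*

*(b) If $K_\tau$ is bounded, then $\tau$ is a C-point if and only if $K_\tau$ is constant.*

*(c) If $|\tau_2|=1$, then $K_\tau(M)=\min_{v\in Y_\tau}(\|v_1\|^2+M\|v_2\|^2)$.*

*Proof.* First let $|\tau_2|<1$. By (8),
$$\frac t{1-\phi(\tau-t\delta)}=\frac t2\left[1+f\Big(\frac2{t\delta_1}-1,\,C(\tau_2-t\delta_2)\Big)\right]\longrightarrow\frac c{\delta_1}$$
locally uniformly for $\delta\in\mathbb H\times\mathbb C$. If $c>0$, it follows as in (4) that $\tau$ is an admissible C-point, with $K_\tau\equiv1/c$. Conversely, if $\tau$ is admissible, then (5) with $v_2=0$ gives $c>0$. This settles the case $|\tau_2|<1$.

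Now let $\tau=(1,1)$. If $f^\infty\not\equiv0$, as happens when $c>0$, then (3) shows that $\tau$ is admissible and that $K_\tau(M)=1/f^\infty(1,1/M)$. Equivalently,
$$f^\infty(y)=\frac{y_1}{K_\tau(y_1/y_2)}\qquad(y\in\mathbb R_+^2).\tag{10}$$
Conversely, suppose $\tau$ is admissible. Put $z=(t,t/M)$ in (5) and let $t\to\infty$. This shows that $f^\infty\not\equiv0$, so (10) holds, and that
$$K_\tau(M)\le\|v_1\|^2+M\|v_2\|^2\qquad(v\in Y_\tau).\tag{11}$$

(a) Apply (2) to $tz$ and $ty$ with $z$ real, divide by $t$, and let $t\to\infty$. This shows that $f^\infty$ is nondecreasing in each variable on $\mathbb R_+^2$. So $K_\tau$ is nondecreasing. Being real analytic, it is constant or strictly increasing.

Let $c'=\inf_{s>0}f^\infty(1,s)$, so that $K_\tau\to1/c'$. From $\operatorname{Re}f\ge cx_1$ we get $c'\ge c$. From $\operatorname{Re}f(z)\ge f^\infty(x)\ge c'x_1$ we get $c\ge c'$.

(b) If $K_\tau$ is constant, then $f^\infty=cz_1$ by (10) and the identity theorem, and (4) applies. At a C-point $K_\tau$ is affine, so it is constant if it is bounded.

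(c) Along $\lambda=(1-t,1-Mt)$ we have $\phi=1-tK_\tau(M)+o(t)$, so $Q$ and $u$ are bounded. Dividing (6) by $2t$ gives $\|u_1\|^2+M\|u_2\|^2\to K_\tau(M)$. Norms do not increase in a weak limit, so a weak cluster point $v\in Y_\tau$ gives equality in (11). ∎

### Proof of Theorem 2

By (9) and Lemma 7, each of (iii), (iv) and (v) is equivalent to $c\ge1$. In that case $K_\tau\to1/c=\phi_\mu'(1)$ by (F1). Clearly (ii) implies (i), and (i) implies $c\ge1$ by (5).

It remains to derive (ii) from $c\ge1$. Let $|\sigma|\le1$. The point $(1,\sigma)$ is admissible by Lemma 7. For $0<t<1$ take $\lambda=(r,(1-t)\sigma)$, where $r=1-t^2=\|\lambda\|$. Then
$$|1-\phi(\lambda)|=\frac2{|1+f|}\le\frac2{1+x_1}=1-r.$$
Hence $|\phi(\lambda)|\ge r$ and $Q(\lambda)\le1$. Divide (6) by $1-r^2$. Since $1-r^2\le2t^2$ and $1-|\lambda_2|^2\ge t$, we obtain
$$\|u_1(\lambda)\|^2+\frac1{2t}\|u_2(\lambda)\|^2\le1.$$
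A weak cluster point $v$ as $t\to0$ lies in $Y_{(1,\sigma)}$ and has $\|v_1\|\le1$ and $v_2=0$. ∎

In particular, for admissible $\tau$,
$$\tau\text{ is a Type I DW point}\iff\sup K_\tau\le1.\tag{12}$$

### Proof of Theorem 3

Write $K=K_\tau$.

**(i)⇒(iii).** By (11), $K(k)\le1$. By (12), $\sup K>1$. Apply the intermediate value theorem.

**(iii)⇒(i).** Since $K$ is strictly increasing, $K(k)\le1<\sup K$. So $\tau$ is not a Type I DW point, and Lemma 7(c) gives $v\in Y_\tau$ with $\|v_1\|^2+k\|v_2\|^2\le1$. As $\tau$ is not of Type I, $v_2\ne0$. Hence $\|v_1\|<1$.

**(iii)⇒(ii).** Here $1/c=\sup K>1$. So no slice of $f$ is the identity or has Denjoy–Wolff point $\infty$.

Fix $w\in\mathbb H$ and put $y=\operatorname{Re}w$. If $\operatorname{Re}\zeta\ge Ay$, then (2) and (10) give
$$\operatorname{Re}f(\zeta,w)\ge f^\infty(Ay,y)=Ay.$$
Thus the iterates of $f(\cdot,w)$ cannot converge to a point of $i\mathbb R$. By (F2), this slice has a unique fixed point $\Xi(w)$, at which its derivative is not $1$. The implicit function theorem shows that $\Xi$ is holomorphic. So $\phi$ is Type II, with $\xi=C^{-1}\circ\Xi\circ C$.

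Put $s=\operatorname{Re}\Xi(w)$. By (2) and (10),
$$s=\operatorname{Re}f(\Xi(w),w)\ge \frac{s}{K(s/y)}.$$
Hence $K(s/y)\ge1=K(A)$, and so $s\ge Ay$. Therefore $\Xi'(\infty)\ge A\ge k$, and (F1) gives (ii).

**(ii)⇒(iii).** Put $\Xi=C\circ\xi\circ C^{-1}$. By (F1), $\Xi(t)/t\to A:=1/\alpha\in[k,\infty)$. Divide the identity $f(\Xi(t),t)=\Xi(t)$ by $t$ and let $t\to\infty$. This gives $f^\infty(A,1)=A$. By (3) and (10), $\tau$ is admissible and $K(A)=1$. If $K$ were constant, then $c=1$, and by (9) the slices would have no fixed points. So $K$ is nonconstant.

Finally, strict monotonicity makes $A=1/\alpha$ the only solution of $K=1$. By (i)⇔(iii), it is the largest possible constant. ∎

### Proof of Theorem 4

The first assertion is (12) together with Lemma 7(b). If $|\tau_2|<1$, then $K_\tau$ is constant, so the only other possibility is a constant greater than $1$. Then (12) excludes Type I, and Type II is excluded by definition.

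Let $|\tau_2|=1$. A nonconstant $K_\tau$ is strictly increasing, so it is everywhere $\le1$ exactly when it is everywhere $<1$. With (12) and Lemma 7(b), this gives the first item. The second is Theorem 3, since every Type II DW point has some constant $k>0$. By continuity, the only remaining possibility is $K_\tau>1$ everywhere, which gives the third. ∎

## 5. Remarks

1. The rate in Theorem 1(a) is sharp. The map $(z_1,z_2)\mapsto(z_1+z_2,\,z_2+i)$ has $K_\tau(M)=M/(M+1)$, so it satisfies the hypotheses. For it, $R_1(\phi_n)=1/(x_1+nx_2)$.

2. The proof of Theorem 1(a) uses no model, and Lemma 5, (3) and (4) hold with the same proofs in any number of variables. So the argument applies on $\mathbb D^d$, where models need not exist. Suppose that, for each $j$, all slices of the $j$th component of $F$ in the $j$th variable have Denjoy–Wolff point $\tau_j\in\mathbb T$. If $\tau$ is not a C-point of the first component, then $R_{\tau_1}((F^n)_1)=O(1/n)$ locally uniformly.
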